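\documentclass[reprint,amsmath,amssymb,aps,floatfix]{revtex4-1}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\ii}{{\rm i}}
\newcommand{\wM}{\omega_{\rm M}}
\newcommand{\wK}{\omega_{\rm K}}
\newcommand{\wH}{\omega_{\rm H}}
\newcommand{\Ms}{M_{\rm s}}
\newcommand{\Rs}{R_{\rm s}}
\newcommand{\geff}{g_{\rm eff}}

\begin{document}

\title{Nanomagnonic cascades for distance-independent spin-spin coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically that a chain of ferrimagnetic spheres with geometrically graded radii couples two single spins with a strength independent of their separation $L$, at the price of a magnon population that grows only as $\log L$. In the magnetostatic description, with all magnon modes retained and static stray fields compensated, fourteen spheres give a coupling of 100\,kHz across 0.23\,mm. This is a hundred times the range predicted for a magnetic bar and three thousand times that of a single nanosphere. At fixed magnon population the state-transfer time is logarithmic in $L$, and we prove that no shape of a saturated magnet has a better scaling in this description. With exchange and uncompensated stray fields the time remains polylogarithmic.
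\end{abstract}

\maketitle

\noindent
Spin defects in solids store quantum states for long times, but their direct dipolar interaction is useful only over tens of nanometers. Magnons, the collective spin excitations of ordered magnets, couple to the same magnetic moments and extend over much larger distances. They are therefore studied as interconnects between spin qubits \cite{trifunovic,candido,review}, and the magnon-mediated coupling of nitrogen-vacancy centers has been inferred from relaxation measurements \cite{fukami2024}.

Neuman, Wang, and Narang \cite{neuman} predicted that an yttrium-iron garnet (YIG) nanosphere couples strongly to a spin 6\,nm from its surface and mediates a spin-spin coupling $\geff/(2\pi)\sim100$\,kHz over $L=72$\,nm. They left open which magnetic structure is optimal. At a fixed virtual-magnon population their coupling falls as $L^{-3/2}$, because the sphere must grow with $L$. Fukami \textit{et al.} \cite{fukami} obtained 90\,kHz over $2.2\,\mu$m with a thin YIG bar, whose spin-magnon coupling falls as the inverse square root of its length. Contact exchange with topological edge magnons gives 1\,MHz at $1\,\mu$m, but decays exponentially, over $2.2\,\mu$m for the parameters of Ref.~\cite{hetenyi}. A recent protocol with chiral magnons and modulated couplings transfers states over several micrometers \cite{dols}. Other proposals add a strong drive \cite{xiong} or superconducting circuitry \cite{rusconi}.

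Here we show that a static, undriven arrangement of magnets can remove the decay of the coupling with distance. The excitation is handed from a nanosphere to successively larger spheres and then back down to a second nanosphere. Magnetostatics has no length scale, so every step of this \emph{cascade} is equally fast, and only $\sim\log L$ steps are needed. The geometry is borrowed from the plasmonic nanolens of Li, Stockman, and Bergman \cite{li}, and chains of equal YIG spheres were studied in Ref.~\cite{pike}. Fast transfer through regions of growing size is known for lattice models with power-law interactions \cite{eldredge,tran}. The closest such work is the time-independent protocol of Yuan \textit{et al.} \cite{yuan}, which like ours uses weakly coupled end sites \cite{wojcik}. In those models each coupling can be chosen freely below a power-law envelope, or switched off. In a magnet all dipolar couplings are always present, and every sphere has infinitely many modes. We construct a cascade that accounts for both, and prove a matching limit for arbitrary shapes.

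We describe a magnet saturated along $z$ by the complex amplitude $\sqrt{\hbar\gamma\Ms}\,\psi({\bf r})$ of its transverse magnetization. Without damping, the linearized Landau-Lifshitz equation is
\begin{align}
\ii\sigma\,\partial_t\psi=E\psi,\qquad E=\wH-D\nabla^2+\wM N. \label{eq:LL}
\end{align}
Here $\sigma=+1$ ($-1$) on the circular component rotating with (against) the Larmor precession, $\wM=\gamma\mu_0\Ms$, and $\wH=\gamma\mu_0H_0$, with $H_0$ the static internal field. $D$ is the exchange stiffness, and surface spins are unpinned. The transverse quasi-static field generated by $\psi$ is $-N\psi$, where $0\le N\le1$. We write $\|\psi\|$ for the $L^2$ norm and $\|\psi\|_E^2=\langle\psi,E\psi\rangle$ for the conserved energy. Unless stated otherwise, $\gamma/(2\pi)=28$\,GHz/T and $\mu_0\Ms=0.178$\,T, as in Ref.~\cite{neuman}.

The uniform (Kittel) mode of a sphere has frequency $\wK=\wH+\wM/3$ for every radius $R$ and every $D$. Its external field is that of a point dipole of moment $(4\pi\hbar\gamma\Ms R^3/3)^{1/2}$. This equals the transition moment $\sqrt2\mu_{\rm B}$ of a spin emitter when $R$ is
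\begin{align}
\Rs=[3\mu_{\rm B}/(4\pi\Ms)]^{1/3}=0.25\,{\rm nm}.
\end{align}
We therefore include the excited-state amplitude of each emitter in $\psi$ as a point dipole with $\sigma=+1$ and effective radius $\Rs$. Eliminating the magnetization then gives the zero-temperature Weisskopf-Wigner description used in Ref.~\cite{neuman}. Two spheres or emitters centered at $z_j$ and $z_k$ on the $z$ axis have the coupling
\begin{align}
g_{jk}=\frac{\wM}{3}\,\frac{(R_jR_k)^{3/2}}{|z_j-z_k|^3},\qquad g_{jj}\equiv0, \label{eq:g}
\end{align}
which is unchanged when all lengths are rescaled.

The cascade consists of emitters at sites $j=0$ and $2p+1$ and of $2p$ spheres between them. It is mirror symmetric, with radii and nominal center-to-center spacings
\begin{align}
R_j=4^{j-1}R_1,\quad \bar r_j=2R_j\quad(1\le j\le p),
\end{align}
and $\bar r_{p+1}=4R_p$ between the two largest spheres. The actual spacings $r_j=z_j-z_{j-1}$ will be slightly larger. At the nominal spacings, all neighboring spheres have the same coupling $\nu$, and each emitter couples to its nanosphere with strength $\eta\nu$, where
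\begin{align}
\nu=\wM/192,\qquad \eta=(4\Rs/R_1)^{3/2}.
\end{align}
For YIG, $\nu/(2\pi)=26$\,MHz. A uniform trim field on site $j$ shifts its frequency from $\wK$ to $\wK+\Delta_j$.

We first work in the magnetostatic theory of Ref.~\cite{neuman}, $D=0$, and make two design choices. We set $H_0=\Ms/24$, so that $\wK/(2\pi)=1.87$\,GHz is separated from all other modes of the same symmetry. We also take the static stray field of each sphere to be compensated. A concentric, rigidly magnetized shell of opposite total moment does this exactly, since its field vanishes inside and is purely dipolar outside. All three conditions are relaxed below.

Our main result is the following. \emph{For every $p\ge1$ and $\eta^2\le1/5$, there are spacings $\bar r_j\le r_j\le2^{1/3}\bar r_j$ and trims $|\Delta_j|\le0.54\,\nu$ for which the two dressed emitter states are coupled with strength}
\begin{align}
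\geff=\frac56\,\eta^2\nu=\frac56\,\frac{\mu_0\mu_{\rm B}^2}{2\pi\hbar R_1^3} \label{eq:geff}
\end{align}
\emph{across a distance}
\begin{align}
L\ge(7\cdot4^p-4)R_1/3. \label{eq:L}
\end{align}
\emph{The magnon population $\epsilon$ of these states and the lossless fidelity $F$ of their transfer at $T=\pi/(2\geff)$ obey}
\begin{align}
\epsilon&\le(1.05\,p+0.05)\,\eta^2,\nonumber\\
1-F&\le0.14\,(p+1)\,\eta^2. \label{eq:eps}
\end{align}
All modes of all spheres, and all couplings among them, are included. Equation~\eqref{eq:geff} does not contain $p$: the emitters interact as strongly as two spins in vacuum a distance $1.06R_1$ apart.

To derive this result we move to the frame rotating at $\wK$, where $E$ is replaced by $K=E-\wK\sigma$. Let $P$ project on the emitters and Kittel modes, and let $Q=1-P$. Eliminating the other modes gives the real symmetric matrix
\begin{align}
h&=PKP-PKQ\,(QKQ)^{-1}QKP,\nonumber\\
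h_{jk}&=\Delta_j\delta_{jk}+g_{jk}+\Sigma_{jk}. \label{eq:h}
\end{align}
We prescribe two states and solve for the structure that supports them. Set $u_j=1$ on the emitters, $u_j=\eta$ on the spheres, and $w_j=(-1)^{\lfloor j/2\rfloor}u_j$. Let $a$ and $b$ be the restrictions of $w$ to the even and odd sites, so that each contains one emitter and $p$ weakly excited spheres. We require
\begin{align}
ha=\geff\,b,\qquad hb=\geff\,a. \label{eq:swap}
\end{align}
At each site $j$ this gives two conditions. The one involving sites of the same parity is
\begin{align}
\Delta_j=-\sum_{k-j\ {\rm even}}(g_{jk}+\Sigma_{jk})\,w_k/w_j. \label{eq:trim}
\end{align}
The other, multiplied by $(-1)^jw_j$, reads $\sum_kI_{jk}=(-1)^j\geff u_j^2$. Here $I_{jk}=(-1)^jw_jw_kh_{jk}$ for odd $k-j$, and $I_{jk}=0$ otherwise. Since $I_{jk}=-I_{kj}$, this is a continuity equation. Summing over $j<\ell$ puts it in the equivalent form
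\begin{align}
\sum_{j<\ell\le k}I_{jk}=\geff\,\theta_\ell,\qquad 1\le\ell\le2p+1,
\end{align}
with $\theta_\ell=1$ for odd $\ell$ and $\theta_\ell=1-\eta^2$ for even $\ell$. The sum over all sites vanishes identically on both sides. The direct nearest-neighbor coupling contributes $\eta^2\nu v_\ell$ to the left side, where $v_\ell=(\bar r_\ell/r_\ell)^3$. Writing the remainder as $\eta^2\nu\rho_\ell$ and inserting Eq.~\eqref{eq:geff}, we obtain
\begin{align}
v_\ell=\tfrac56\theta_\ell-\rho_\ell. \label{eq:space}
\end{align}

In the Supplementary Material we show that, whenever $1/2\le v_\ell\le1$ and $|\Delta_j|\le\nu$, we have $|\rho_\ell|<1/6$, and the right side of Eq.~\eqref{eq:trim} is at most $0.54\,\nu$ in magnitude. Both bounds hold for all $p$. The right sides of Eqs.~\eqref{eq:trim} and \eqref{eq:space} thus map this box of parameters continuously into itself. They preserve mirror symmetry because $w_{2p+1-j}=(-1)^pw_j$. Brouwer's fixed-point theorem then gives a mirror-symmetric solution of Eq.~\eqref{eq:swap}. Summing the spacings gives Eq.~\eqref{eq:L}. The dressed states are $a$ and $b$ together with the small higher-mode amplitudes they induce, and bounding those amplitudes gives Eq.~\eqref{eq:eps}.

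\begin{table}[t]
\caption{Dispersive spin-spin coupling. $G$ is the emitter-surface gap. For the earlier proposals, $\epsilon$ is the ratio of $\geff$ to the quoted detuning. The cascade entries follow from Eqs.~\eqref{eq:geff}--\eqref{eq:eps} with $R_1=6$\,nm (9\,nm in the last row).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
 & $\mu_0\Ms$ & $G$ & $L$ & $\geff/2\pi$ & $\epsilon$\\
 & (T) & (nm) & ($\mu$m) & (kHz) & (\%)\\
\hline
Sphere \cite{neuman} & 0.178 & 6 & 0.072 & 100 & 1\\
Bar \cite{fukami} & 0.246 & 5 & 2.2 & 90 & 3\\
$p=4$ & 0.178 & $\ge6$ & $\ge3.5$ & 100 & $\le2.0$\\
$p=7$ & 0.178 & $\ge6$ & $\ge229$ & 100 & $\le3.5$\\
$p=7$ & 0.246 & $\ge6$ & $\ge229$ & 100 & $\le2.5$\\
$p=7$ & 0.178 & $\ge9$ & $\ge344$ & 30 & $\le1.1$\\
\end{tabular}
\end{ruledtabular}
\end{table}

As an example we take $R_1=6$\,nm and $p=7$, so that $\eta^2\approx1/216$ and the largest radius is $24.6\,\mu$m. The state is transferred over at least $229\,\mu$m in $T=2.5\,\mu$s, with $F\ge0.994$. Table~\ref{tab} compares this with earlier designs. For the magnetization used in Ref.~\cite{fukami}, the cascade has a hundred times the range of the bar, together with a larger coupling, a wider emitter gap, and a smaller magnon population. Scaled to $229\,\mu$m at fixed $\epsilon$, the single sphere would give less than 1\,Hz. The bar would give about 9\,kHz even if its modes remained resolved.

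Gilbert damping $\alpha$ acts only on the magnon part of the state. To first order in $\alpha$ and $\epsilon$, the probability of losing the excitation is $\Gamma\epsilon T$ with $\Gamma=2\alpha\wK$, and it too grows only as $\log L$. In the example it is about 2\% for the value $\alpha=10^{-5}$ of Ref.~\cite{fukami}, and about 9\% for a magnon lifetime of $1\,\mu$s. A small frequency error on one sphere detunes the emitters by about $\eta^2$ times that error. The spheres therefore need to be tuned accurately on the scale of $\nu$, which is 260 times $\geff$.

We next fix the magnon population and ask how fast the transfer can be. Choosing $\eta^2=\epsilon_0/(p+1)$ with a small constant $\epsilon_0$ gives $\epsilon\le1.05\,\epsilon_0$, $1-F\le0.14\,\epsilon_0$, and
\begin{align}
T\le\frac{3\pi}{5\epsilon_0\nu}\,\log_4\frac{2L}{R_1}. \label{eq:upper}
\end{align}
This dependence on $L$ is optimal. Consider Eq.~\eqref{eq:LL} with $D=0$ for a magnet of any shape, in any local field $\wH({\bf r},t)$, with both emitters at least $G\ge2\Rs$ from the material and $L\ge G$ apart. We show in the Supplementary Material that if only the first emitter is excited at $t=0$, the amplitude on the second obeys
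\begin{align}
|c_2(t)|\le(G/L)^{1/4}\,e^{4\wM t}. \label{eq:lower}
\end{align}
Reaching $|c_2|\ge1/2$ thus takes at least $\ln[L/(16G)]/(16\wM)$. The best transfer time over all geometries is therefore of order $\log L$. The prefactors in the two bounds are far apart, and we do not claim that either is optimal.

Finally, we restore exchange, allow any $H_0>0$, and remove the compensating shells. As in Ref.~\cite{fukami}, we linearize about the uniform state and keep the $z$ component of the static stray field. Its mean on each site is canceled by the trim. The block $PKP$ then has the same form as before, so Eqs.~\eqref{eq:geff}--\eqref{eq:eps} still hold in the approximation of one mode per sphere. Beyond that approximation, other modes may be resonant with $\wK$. We control them by multiplying all spacings by a factor $s$, which reduces the wanted couplings as $s^{-3}$ and the unwanted ones as $s^{-4}$. With $s\propto(p+1)/\epsilon_0$, the excitation is transferred with amplitude $1-O(\sqrt{\epsilon_0})$ in a time
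\begin{align}
T=O\!\left[\wM^{-1}\epsilon_0^{-4}\log^4(L/R_1)\right]. \label{eq:exchange}
\end{align}
This bound includes all modes, is uniform in $D$, and needs no assumption about their frequencies.

In summary, grading the size of nanomagnonic cavities replaces the power-law or exponential cost of distance by a logarithmic one. Within magnetostatic theory this settles how the best magnon-mediated state transfer scales with distance. Our statements are quasi-static, so they require $L$ to be well below the microwave wavelength, which is 16\,cm in the example. They also assume temperatures well below $\hbar\wK/k_{\rm B}=90$\,mK and neglect crystalline anisotropy and surface damping. With exchange and all modes included, we have established the scaling~\eqref{eq:exchange} but not the numbers in Table~\ref{tab}; a device with those dimensions would need radii that avoid accidental exchange resonances. Since the largest spheres approach the sizes used in cavity magnonics, half a cascade may also serve as an interface between a single spin and a microwave circuit.

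\onecolumngrid
\bigskip
\begin{center}\textbf{\large Supplementary Material}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

For the cascade we write $K=\bigoplus_j(K_j+\Delta_j)+V$. Here $K_j$ describes the isolated site $j$ and annihilates its uniform mode, and $V$ is the dipolar coupling between different sites. Rotations about $z$ are a symmetry, so we restrict all operators to the sector of the emitters and Kittel modes, in which the magnetic potential varies as $e^{\ii\varphi}$. Complex conjugation combined with the reflection $y\to-y$ commutes with $E$ and $\sigma$ and fixes the uniform modes. Inner products of vectors fixed by this operation are real, and in particular $h$ is real. Sections~S1--S4 assume $D=0$, $\wH=\wM/24=8\nu$, $\wK=72\nu$, $r_j\ge\bar r_j$, and $|\Delta_j|\le\nu$.

\section*{S1. Spectral isolation of the Kittel mode}

A polynomial magnetization in a sphere generates an internal field that is a polynomial of no higher degree. The self-adjoint operator $K_j$ therefore has a complete set of polynomial eigenfunctions. An eigenfunction with eigenvalue $\mu\wM$ solves the magnetostatic mode problem at reduced frequency $\Omega=3/8$ and reduced field $\Omega_H=1/24-\mu$.

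Suppose that $|\mu|<1/12$, so that $-1/24<\Omega_H<1/8$. The susceptibilities $\chi=\Omega_H/(\Omega_H^2-\Omega^2)$ and $\kappa=\Omega/(\Omega_H^2-\Omega^2)$ are then finite. Moreover $1+\chi>0$, because $\Omega_H^2+\Omega_H<9/64=\Omega^2$. A mode in our sector exists only if, for some $n\ge1$, Walker's characteristic equation holds \cite{walker,fletcher}:
\begin{align}
n+1+\xi\,\frac{{P_n^1}'(\xi)}{P_n^1(\xi)}+\kappa=0,\qquad \xi^2=1+\frac1\chi .
\end{align}
We insert $P_n^1\propto(1-\xi^2)^{1/2}P_n'$ and denote by $x_i\in(-1,1)$ the zeros of $P_n'$, which are symmetric about the origin. Using $\chi+\kappa=1/(\Omega_H-\Omega)$ we find
\begin{align}
\frac{1}{1/3+\mu}=n+2+\sum_{i=1}^{n-1}\frac{1+\chi}{1+\chi(1-x_i^2)},
\end{align}
a form that is also valid at $\chi=0$. The left side is below 4 and every term of the sum is positive. Hence $n=1$ and $\mu=0$, which is the Kittel mode. All other eigenvalues have magnitude at least $\wM/12=16\nu$, so
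\begin{align}
\big\|[Q(K_j+\Delta_j)Q]^{-1}\big\|\le1/(15\nu). \label{eq:gap}
\end{align}

\section*{S2. Bounds on the dipolar couplings}

Let $\tilde R_j=R_j$ for spheres and $\tilde R_j=R_1/4$ for emitters. Equation~\eqref{eq:g} gives $u_ju_kg_{jk}/(\eta^2\nu)=64(\tilde R_j\tilde R_k)^{3/2}/|z_j-z_k|^3$. Put $n=|j-k|$.

For $j<k\le p$ we have $\tilde R_j=4^{-n}R_k$, and the distance is at least $\frac83R_k(1-4^{-n})$. The ratio is then at most $\frac{27}{8}8^{-n}(1-4^{-n})^{-3}$. For sites in opposite halves, $\tilde R_j\tilde R_k=4^{1-n}R_p^2$, and the distance is at least $4R_p$ for $n=1$ and $6R_p$ for $n\ge2$. In all cases
\begin{align}
u_ju_k\,g_{jk}\le\eta^2\nu\,\tau_{j-k},\qquad \tau_0=0,\quad\tau_{\pm1}=1,\quad\tau_n=4.1\times8^{-|n|}\quad(|n|\ge2). \label{eq:tau}
\end{align}

We now bound the couplings that involve higher modes. Take two sites a distance $r$ apart, with radii $xr$ and $yr$, where $x\ge y$ and an emitter counts as a point. Either $x\le1/2$ and $y\le1/8$, or $x,y\le1/4$. Consider one point in each site, separated by $\varrho$ at an angle $\vartheta$ to the axis. The transverse block of the dipolar kernel has eigenvalues $1/(4\pi\varrho^3)$ and $(1-3\sin^2\vartheta)/(4\pi\varrho^3)$. Since $\sin\vartheta\le x+y\le5/8$, its norm is $1/(4\pi\varrho^3)$. The Cauchy-Schwarz inequality gives $\|V_{jk}\|^2\le g_{jk}^2\langle(r/\varrho)^6\rangle$, where the average is over both volumes.

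Hamaker's integral over two spheres \cite{hamaker} is
\begin{align}
\iint\frac{{\rm d}^3{\bf r}\,{\rm d}^3{\bf r}'}{\varrho^6}
=\frac{\pi^2}{3}\Big[\frac{q}{1-q^2}-{\rm artanh}\,q\Big]
=\frac{2\pi^2}{9}q^3\sum_{m\ge0}\frac{3m+3}{2m+3}\,q^{2m},\qquad q=\frac{2xy}{1-x^2-y^2}.
\end{align}
The last series is bounded term by term by that of $(1-q^2)^{-3/2}$. Hence
\begin{align}
\langle(r/\varrho)^6\rangle\le\big[(1-x^2-y^2)^2-4x^2y^2\big]^{-3/2}, \label{eq:ham}
\end{align}
which increases with $x$ and $y$. Its largest allowed value is $(4096/2145)^{3/2}<1.63^2$, at $(x,y)=(1/2,1/8)$.

A uniform mode acts as a point dipole. By Eq.~\eqref{eq:ham} with $y=0$, the squared norm of its field on another sphere is at most $(1-1/4)^{-3}g_{jk}^2$. The uniform component of that field accounts for exactly $g_{jk}^2$. Therefore
\begin{align}
\|V_{jk}\|\le\beta_1g_{jk},\quad \beta_1=1.63,\qquad\qquad
\|QV_{jk}P\|\le\beta_0g_{jk},\quad\beta_0^2=37/27. \label{eq:beta}
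\end{align}

\section*{S3. Elimination of the higher modes}

Summing geometric series over all integers $n$ gives the moments $S_\pm=\sum(\pm1)^n\tau_n$ and $M_\pm=\sum(\pm1)^nn^2\tau_n$. To four decimals,
\begin{align}
S_+=2.1464,\quad S_-=-1.8861,\quad M_+=2.6963,\quad M_-=-1.6049,\qquad \sum_{n=3,5,\dots}n\tau_n=0.0247 .
\end{align}
Equations~\eqref{eq:tau} and \eqref{eq:beta} give $\|V\|\le\beta_1S_+\nu<3.5\nu$. By Eq.~\eqref{eq:gap}, the Neumann series of $(QKQ)^{-1}$ in powers of $QVQ$ converges uniformly. The inverse is thus continuous in the spacings and trims, and
\begin{align}
\|(QKQ)^{-1}\|\le1/(11.5\,\nu). \label{eq:res}
\end{align}

A term of $\Sigma_{jk}$ with $m$ factors of $V$ is a path from $j$ to $k$ whose $m-1$ intermediate sites are spheres. Its first and last steps each carry a factor $\beta_0$, the other steps carry $\beta_1$, and each intermediate site carries $1/(15\nu)$. Since $u=\eta$ on the intermediate sites,
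\begin{align}
u_ju_k|\Sigma_{jk}|\le\eta^2\nu f_{j-k},\qquad f=\beta_0^2\sum_{m\ge2}\frac{\beta_1^{m-2}}{15^{m-1}}\,\tau^{*m},
\end{align}
where $\tau^{*m}$ is the $m$-fold convolution. The Fourier series of $f$ is $\Phi(\hat\tau)$, where $\hat\tau$ is that of $\tau$ and $\Phi(S)=\beta_0^2S^2/(15-\beta_1S)$. Because $\hat\tau'$ vanishes at $0$ and $\pi$,
\begin{align}
\sum_n(\pm1)^nf_n=\Phi(S_\pm)=\begin{cases}0.5489\\0.2697\end{cases},\qquad
\sum_n(\pm1)^nn^2f_n=\Phi'(S_\pm)M_\pm=\begin{cases}1.5889\\0.4200\end{cases}.
\end{align}
It follows that $\sum_{\rm odd}f_n<0.140$, $\sum_{\rm odd}n^2f_n<0.585$, and $\sum_{\rm even}(\tau_n+f_n)<0.54$.

At most $n$ pairs with $k-j=n$ satisfy $j<\ell\le k$, and $|n|\le(n^2+3)/4$ for odd $n$. Thus
\begin{align}
|\rho_\ell|\le\sum_{n=3,5,\dots}n\tau_n+\sum_{n=1,3,\dots}nf_n
<0.025+\frac{0.585+3\times0.140}{8}<0.151<\frac16 .
\end{align}
The right side of Eq.~\eqref{eq:trim} is at most $(\eta/u_j)^2\nu\sum_{\rm even}(\tau_n+f_n)<0.54\,\nu$ in magnitude. These are the two bounds used in the main text.

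\section*{S4. State-transfer dynamics}

The energy is a norm, because $E\ge\wH-\nu-\|V\|>3.5\nu$. At the fixed point we define the dressed states
\begin{align}
A=a+\zeta_a,\qquad B=b+\zeta_b,\qquad \zeta_{a}=-(QKQ)^{-1}QVa,\qquad \zeta_{b}=-(QKQ)^{-1}QVb .
\end{align}
They are mirror images up to a sign. By Eqs.~\eqref{eq:h} and \eqref{eq:swap}, $KA=\geff b$ and $KB=\geff a$.

The component of $QVa$ on sphere $j$ has norm at most $\beta_0\eta\nu\sum_k\tau_{j-k}$, where $k$ runs over the $p+1$ even sites. Young's convolution inequality and Eq.~\eqref{eq:res} give
\begin{align}
\|QVa\|\le\beta_0S_+\eta\nu\sqrt{p+1}\le11.5\,\nu X,\qquad \|\zeta_a\|\le X\equiv0.219\,\eta\sqrt{p+1}. \label{eq:X}
\end{align}
The magnon population $\epsilon$ is the fraction of $\|A\|^2$ located in the spheres. It is at most $p\eta^2+X^2$, which gives the first bound in Eq.~\eqref{eq:eps}.

We next use $E=\wK\sigma+K$, together with $\langle A,KA\rangle=0$ and $QK\zeta_a=-QVa$. This gives
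\begin{align}
\|A\|_E^2\ge\wK(1+p\eta^2-X^2)\ge\wK,\qquad \|\zeta_a\|_E^2\le(\wK+11.5\,\nu)X^2\le1.16\,\wK X^2 .
\end{align}
The trial solution $\phi(t)=A\cos\geff t-\ii B\sin\geff t$ satisfies
\begin{align}
(\ii\partial_t-\sigma K)\phi=\geff\,(\zeta_b\cos\geff t-\ii\zeta_a\sin\geff t).
\end{align}
Since $\langle\zeta_a,E\zeta_b\rangle$ is real, the right side has energy norm $\geff\|\zeta_a\|_E$. The exact evolution conserves this norm. By Duhamel's formula, the solution with $\psi(0)=A$ therefore obeys $\|\psi(T)+\ii B\|_E\le(\pi/2)\|\zeta_a\|_E$. Consequently
\begin{align}
F\equiv\frac{|\langle B,E\psi(T)\rangle|^2}{\|B\|_E^2\,\|\psi(T)\|_E^2}\ge1-\frac{\pi^2}{4}\,1.16\,X^2\ge1-0.14\,(p+1)\eta^2 .
\end{align}
A bare emitter excitation differs from $A$ by $O(\eta\sqrt p)$ in norm. As in other dispersive schemes, starting from it adds a small oscillating term, whose amplitude is of at most this order at all times.

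\section*{S5. Exchange and uncompensated stray fields}

Let $D\ge0$ and $\wH>0$ be arbitrary, multiply the nominal spacings by $s\ge1$, and put $\nu_s=\nu/s^3$. Below, $C$ denotes constants that depend at most on $\wM/\wH$. Once the mean static stray field on each site is canceled,
\begin{align}
K=\bigoplus_j(K_j+\Delta_j)+V+W,
\end{align}
where $W({\bf r})$ is the remaining inhomogeneous static field in frequency units. It has zero mean on each sphere and vanishes on the emitters, so $PWP=0$. The fixed-point argument with $\Sigma$ omitted gives spacings and trims for which
\begin{align}
Ka=\geff b+Q(V+W)a,\qquad Kb=\geff a+Q(V+W)b,\qquad \geff=\tfrac56\eta^2\nu_s .
\end{align}

In Eq.~\eqref{eq:beta}, $\beta_0^2$ is now replaced by $[1-1/(4s^2)]^{-3}-1\le\beta_0^2/s^2$. The static field of sphere $k$ varies over sphere $j$ by at most $C\wM R_jR_k^3/|z_j-z_k|^4$, and $|z_j-z_k|\ge2s\max(R_j,R_k)$. The sum over $k$ is bounded by a geometric series, so $\|W\|\le C\nu_s/s$. As in Eq.~\eqref{eq:X},
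\begin{align}
\|Q(V+W)a\|=\|Q(V+W)b\|\le C\nu_s\,\eta\sqrt{p+1}/s. \label{eq:leak}
\end{align}

We also need a bound on the propagator $U(t)$ in the $L^2$ norm that is uniform in $D$. Let $E_0=\wH-D\nabla^2$ on the spheres and $E_0=\wH$ on the emitters. For $s\ge C$, the trims $\Delta_j$, $V$, and $W$ together have norm at most $\wH/2$, so that
\begin{align}
\tfrac12E_0\le E\le\big(\tfrac32+\wM/\wH\big)E_0 .
\end{align}
Equation~\eqref{eq:LL} conserves both $\langle\psi,E\psi\rangle$ and $\langle\sigma\psi,E^{-1}\sigma\psi\rangle$, as differentiation shows. Since $E_0$ commutes with $\sigma$, both operators $E_0^{\pm1/2}UE_0^{\mp1/2}$ have norm at most $(3+2\wM/\wH)^{1/2}$. The three-lines theorem applied to $E_0^{z}UE_0^{-z}$ gives the same bound for $U$.

We now apply Duhamel's formula to $a\cos\geff t-\ii b\sin\geff t$, with $T=3\pi/(5\eta^2\nu_s)$ and $\eta^2=\epsilon_0/(p+1)$. In the rotating frame, Eq.~\eqref{eq:leak} gives
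\begin{align}
\|U(T)a+\ii b\|\le\frac{C\sqrt{p+1}}{\eta s}=\frac{C(p+1)}{s\sqrt{\epsilon_0}} .
\end{align}
For $s=C(p+1)/\epsilon_0$ this is at most $\sqrt{\epsilon_0}$. The vectors $a$ and $\pm b$ lie within $\sqrt{\epsilon_0}$ of the bare emitter states, so the bare transfer amplitude has magnitude $1-O(\sqrt{\epsilon_0})$. Finally, $T\le C(p+1)^4/(\epsilon_0^4\nu)$ and $p+1\le\log_4(2L/R_1)$, which proves Eq.~\eqref{eq:exchange}.

\section*{S6. Limit for arbitrary shapes}

Place the first emitter at the origin and define the weight $\lambda({\bf r})=[\max(G,\min(r,L))/G]^{1/4}$. It equals $1$ at the first emitter and $(L/G)^{1/4}$ at the second, and $|\nabla\ln\lambda|\le1/(4r)$. We bound the growth of $\|\lambda\psi\|$, with the emitter amplitudes included. The local field and the emitter frequencies commute with $\lambda$ and $\sigma$ and do not change this norm.

For the field of the magnet on itself we need a weighted estimate of a classical type \cite{stein}, which we derive with an explicit constant. Let ${\bf m}$ be the part of $\psi$ in the magnet, and let $\phi$ be the decaying solution of $\nabla^2\phi=\nabla\cdot{\bf m}$. Then $N{\bf m}$ is the transverse part of $\nabla\phi$ in the magnet. Put ${\bf X}=\nabla(\lambda\phi)$ and ${\bf Y}=\lambda\phi\,\nabla\ln\lambda$, so that $\lambda\nabla\phi={\bf X}-{\bf Y}$ and $\nabla(\lambda^2\phi)=\lambda({\bf X}+{\bf Y})$. Multiplying the Poisson equation by $\lambda^2\phi^*$, integrating by parts, and taking the real part gives
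\begin{align}
\|{\bf X}\|^2-\|{\bf Y}\|^2\le\|\lambda{\bf m}\|\,(\|{\bf X}\|+\|{\bf Y}\|).
\end{align}
Hardy's inequality $\|f/r\|\le2\|\nabla f\|$ gives $\|{\bf Y}\|\le\|{\bf X}\|/2$. Hence $\|{\bf X}\|\le2\|\lambda{\bf m}\|$, and
\begin{align}
\|\lambda N{\bf m}\|\le\|{\bf X}\|+\|{\bf Y}\|\le3\|\lambda{\bf m}\| .
\end{align}

An emitter couples to the magnetization at distance $\varrho\ge G$ with a kernel of magnitude at most $2\wM(4\pi\Rs^3/3)^{1/2}/(4\pi\varrho^3)$. Because $\lambda^4\ge1$ has Lipschitz constant $1/G$, the weights at the two points differ by a factor of at most $(2\varrho/G)^{1/4}$. The squared norm of the weighted coupling, in either direction, is therefore at most
\begin{align}
\frac{4\wM^2\Rs^3}{3}\int_G^\infty\Big(\frac{2\varrho}{G}\Big)^{1/2}\frac{{\rm d}\varrho}{\varrho^4}=\frac{8\sqrt2}{15}\Big(\frac{\Rs}{G}\Big)^3\wM^2<(0.31\,\wM)^2 .
\end{align}
The weighted direct coupling of the two emitters is at most $\frac23\wM(\Rs/L)^3(L/G)^{1/4}\le\wM/12$. All emitter couplings together thus contribute less than $\wM$, and ${\rm d}\|\lambda\psi\|/{\rm d}t\le4\wM\|\lambda\psi\|$. Since $\|\lambda\psi(0)\|=1$ and $\|\lambda\psi\|\ge(L/G)^{1/4}|c_2|$, Eq.~\eqref{eq:lower} follows.

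\end{document}
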